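# Poles of the staggered susceptibility in the $CP^{M-1}$ model: correlation length and spinon-pair decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the static staggered susceptibility of the two-dimensional $CP^{M-1}$ antiferromagnet in the renormalized-classical regime. Spinon confinement replaces its mean-field branch cut by poles, whose positions have been known to order $M^{-2/3}$. We obtain the next three terms, of orders $M^{-1}$, $M^{-4/3}$ and $M^{-5/3}$, and the first two corrections to the residues. This fixes the correlation length up to $O(M^{-2})$. We also determine the fate of the higher poles at large $M$. About $0.036M+0.42M^{1/3}$ of them are strictly stable. The others decay by producing a spinon pair. We find the production amplitude in closed form and show that the resulting widths scale as $M^{-4}$.

## I. Introduction

At low temperature, a two-dimensional antiferromagnet with an ordered ground state is described by a classical sigma-model with an exponentially large correlation length $\xi$ [1]. The Schwinger-boson approach [2] generalizes this theory to the $CP^{M-1}$ model. At $M=\infty$ its excitations are free spinons of mass $m$. At finite $M$ a gauge field binds them with a linear potential [3–5].

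Chubukov and Starykh [6] summed the most singular $1/M$ corrections to the staggered susceptibility. They found that the two-spinon cut breaks into poles at $k^2=-m_n^2$, where

$$m_n\simeq m\left[2+s_n(6\pi/M)^{2/3}\right],\qquad {\rm Ai}'(-s_n)=0,\qquad s_1=1.0188 . \tag{1.1}$$

They left two problems open. The first is to calculate $\xi=1/m_1$ beyond the nonanalytic term in (1.1). The second is the nature of the poles with $n>1$, which they suggested might all be damped into an incoherent continuum.

Related work has concentrated on quantities with a regular $1/M$ expansion. Campostrini and Rossi calculated the first corrections to the second-moment length $\xi_G$ [7] and to the topological susceptibility [8]. They also treated a deformed model with a massive gauge field. There they solved the nonrelativistic bound-state equation and found the $1/M$ correction to the spinon mass, which diverges when the deformation is removed [9]. Later studies addressed the dependence on the vacuum angle [10]. Simulations at $M=21$ and $41$ agree with the regular expansions, but remain far from the large-$M$ prediction for the mass gap [11]. To our knowledge, neither the complete corrections to (1.1) nor the widths have been calculated.

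In this paper we solve both problems at large $M$ in the renormalized-classical (RC) regime. The pole positions are given in Eq. (3.16), the residues in (3.18), the number of stable poles in (4.3), and the production amplitude and widths in (4.9)–(4.12).

We separate scales as in nonrelativistic QED [12]. Our treatment of the higher poles follows the ideas of Coleman for the massive Schwinger model [13], and of Rutkevich [14] and Fonseca and Zamolodchikov [15] for the Ising model in a field. The results are asymptotic expansions, derived by the usual methods of perturbative field theory.

Section II sets up the model. Section III treats the poles with fixed $n$, and Sec. IV those with $n\sim M$. Section V contains our conclusions.

## II. The sigma-model

We set $\hbar=c=k_B=1$. In the RC regime the static fluctuations have the action

$$S=\int d^2r\left[\,|(\partial_\mu-iA_\mu)z|^2+i\lambda\left(|z|^2-M\beta\right)\right], \tag{2.1}$$

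where $z$ has $M$ complex components.

In the $\overline{\rm MS}$ scheme, the nonzero Matsubara modes give $2\pi\beta(\mu)=4\pi\varrho_s/MT+\ln(\mu/T)$, where $\varrho_s$ is the ground-state stiffness. This one-loop step is the same as for $M=2$ [16], with the logarithm multiplied by the one-loop coefficient of the beta function. The only scale at long distances is then

$$\Lambda=\mu(2\pi\beta)^{2/M}e^{-2\pi\beta}=T\left(\frac{4\pi\varrho_s}{MT}\right)^{2/M}e^{-4\pi\varrho_s/MT}. \tag{2.2}$$

Throughout, we neglect relative corrections of order $1/\beta\propto T/\varrho_s$.

### A. Staggered susceptibility

Let $\Pi(k)$ be the correlator of $O=\bar z_2z_1$ with $O^\dagger$, and let $N_0$ be the ground-state staggered magnetization. In the normalization of Ref. [6],

$$\chi(k)=\frac{N_0^2T}{2\varrho_s^2}\,\Pi(k),\qquad \Pi(k)\simeq\frac{R_n}{k^2+m_n^2}\quad\text{near the $n$th pole}. \tag{2.3}$$

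We regard one spatial direction as Euclidean time. The $m_n$ are then the even-parity energy levels of a spinon and an antispinon on a line. The two have different flavors and cannot annihilate.

### B. Polarization operator and propagators

We measure momenta in units of the spinon mass and write

$$k=2\sinh\frac\theta2,\qquad w=\coth\frac\theta2,\qquad f=\frac1{\theta w-2},\qquad \int_k\equiv\int\frac{d^2k}{(2\pi)^2}.$$

The scalar and transverse polarization operators at $M=\infty$ are [3,9]

$$\Pi_0=\frac{\theta}{4\pi\sinh\theta},\qquad \Pi_\perp=(k^2+4)\Pi_0-\frac1\pi=\frac1{2\pi f}. \tag{2.4}$$

The propagators of $\lambda$ and of the transverse gauge field are $\Delta=1/(M\Pi_0)$ and $D=1/(M\Pi_\perp)$. At small $k$,

$$D=\frac1M\left(\frac{12\pi}{k^2}+\frac{6\pi}5+\dots\right). \tag{2.5}$$

Both $\Pi_0$ and $\Pi_\perp/k^2$ are averages of $[1+k^2y(1-y)]^{-1}$ over $0<y<1$ with positive weights. They are therefore analytic and nonzero for $|k^2|<4$. The Coulomb pole in (2.5) is the only long-range interaction.

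We regulate this pole by a factor $|k|^\alpha$ and continue to $\alpha=0$. This preserves Lorentz and gauge invariance, and gives a linear potential with no additive constant. In loop integrals it amounts to dropping inverse powers of the lower limit. We denote this finite part by FP.

## III. Low-lying poles

### A. Effective Hamiltonian

Let $m$ and $\sigma$ be the renormalized spinon mass and string tension, and let $\epsilon=\sigma/m^2\simeq6\pi/M$. At fixed $n$, the relative momentum is $p\sim\epsilon^{1/3}$ and the separation is $x\sim\epsilon^{-1/3}$.

All fluctuations at the scale $m$ can therefore be replaced by local operators. The only remaining field is the electric field $\mathcal E=O(1/M)$, which is fixed by the Gauss law. With $m=1$, the result is

$$H=2+p^2-\tfrac14p^4+\epsilon|x|+g\,\delta(x). \tag{3.1}$$

The terms omitted from (3.1) shift the levels by $O(M^{-2})$, as the following list shows.

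* Lorentz invariance fixes the kinetic energy. Its next term is $p^6\sim\epsilon^2$.
* Apart from covariant derivatives, the gauge field enters only through $\mathcal E$. One-body terms linear in $\mathcal E$ with no gradient are excluded by parity and time reversal. Terms with $\partial_x\mathcal E$ are contact interactions, by the Gauss law. Terms with $\mathcal E^2$ are $O(M^{-2})$.
* Contact couplings are $O(1/M)$, so $g\delta(x)\sim\epsilon^{4/3}$. A contact term with two derivatives is of order $\epsilon^2$. The $1/M^2$ part of $g$ enters at order $\epsilon^{7/3}$.

A spinon pair has the relativistic normalization factor $1/2\omega$, where $\omega=\sqrt{1+p^2}$. The source therefore becomes

$$\langle{\rm vac}|O=\tfrac12C\,\langle x=0|\left(1-\tfrac12p^2\right),\qquad C=1+O(1/M), \tag{3.2}$$

with relative error $O(\epsilon^{4/3})$. We need $g$ at leading order, and $m$, $\sigma$ and $C$ with their first corrections.

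### B. First order in $1/M$

**Contact interaction.** Consider on-shell backward scattering, with momentum transfer $q=2p$ and $4\omega^2=q^2+4$. Single exchange gives the Born amplitude

$$\frac{\Delta(q)}{4\omega^2}-D(q)=\frac1M\left[\frac1{\Pi_\perp+1/\pi}-\frac1{\Pi_\perp}\right]=-\frac{12\pi}{Mq^2}-\frac{\pi}{5M}+O(q^2).$$

The Hamiltonian (3.1) gives $-2\epsilon/q^2+g$. Hence

$$g=-\frac{\pi}{5M}=-\frac{\epsilon}{30}. \tag{3.3}$$

**Spinon mass.** The calculation parallels that for the deformed model [9], but we need only the finite part. We subtract the spinon loops minimally at the scale $\mu$ and cut off the momenta of $\lambda$ and $A_\mu$ at $k=\mu$. Let $\beta_c$ and $\Lambda_c$ be the coupling and scale in this scheme. The saddle-point mass $m_0$ obeys $L\equiv\ln(\mu^2/m_0^2)=4\pi\beta_c$.

After angular integration, the Landau-gauge self-energy is

$$\Sigma(p^2)=\int_k\left[\frac{\Delta}{\mathcal R}+D\left(1-\frac{p^2+k^2+1-\mathcal R}{k^2}\right)\right],\qquad \mathcal R^2=(p^2+k^2+1)^2-4p^2k^2 .$$

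On the mass shell $\mathcal R=k^2w$, and

$$\Sigma=\int_k\left[\frac{\Delta}{k^2w}+Dw\right],\qquad \frac{d\Sigma}{dp^2}=\int_k\left[\frac{\Delta}{k^4w^3}-\frac{D}{k^2}\left(1+\frac1w\right)\right]. \tag{3.4}$$

The constraint equation at this order is

$$\beta_c=\int_p\frac1{p^2+m^2}+\frac1{2M}\frac{\partial}{\partial m^2}\int_k\ln(\Pi_0\Pi_\perp). \tag{3.5}$$

The derivatives are $\partial\Pi_0/\partial m^2=-2(\Pi_0+1/4\pi)/(k^2+4)$ and $\partial\Pi_\perp/\partial m^2=2(\Pi_0-1/4\pi)$. The last term in (3.5) thus shifts $m^2$ by

$$\Sigma_{\rm tad}=-\int_k\frac1{w^2}\left[\frac{\Delta}{k^2}+D\right].$$

Adding $\Sigma$ and $\Sigma_{\rm tad}$ gives

$$\frac{m^2}{m_0^2}=1+\frac1M\,{\rm FP}\!\int_0^Ld\theta\left[\frac{1-e^{-\theta}}{\theta}+\left(2\tanh\frac\theta2+1+e^{-\theta}\right)f\right]. \tag{3.6}$$

The integrand behaves as $12/\theta^2+O(1)$ at the origin, so there is no infrared logarithm.

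To evaluate (3.6) we use

$$2f\tanh\frac\theta2=2\frac{d}{d\theta}\ln\left(\theta-2\tanh\frac\theta2\right),\qquad f=\frac6{\theta^2}+\sum_{j\ge1}\frac4{\theta^2+4\nu_j^2},$$

where $\nu_j=4.4934,\,7.7253,\dots$ are the positive roots of $\tan\nu=\nu$. Define

$$S_1=\sum_{j\ge1}\left(\frac\pi{\nu_j}-\frac1{j+1/2}\right)=0.04469,\qquad S_2=\sum_{j\ge1}\int_0^\infty\frac{4e^{-\theta}d\theta}{\theta^2+4\nu_j^2}=0.09872 .$$

Comparison with the partial fractions of $\tanh(\theta/2)/\theta$ gives ${\rm FP}\int_0^Lf\,d\theta=\ln(2L/\pi)+\gamma-2+S_1$, where $\gamma$ is Euler's constant. The other pieces are elementary. The integral in (3.6) equals $4\ln L+c_0$, with

$$c_0=8\gamma-8+\ln\frac{288}\pi+S_1+S_2=1.2794 .$$

Since $\Lambda_c^2=m_0^2(L/2)^{4/M}$, the logarithm cancels in the ratio $m/\Lambda_c$:

$$\frac m{\Lambda_c}=1+\frac{c_0/2+2\ln2}{M}=1+\frac{2.0260}M. \tag{3.7}$$

To pass to $\overline{\rm MS}$, we restore the modes $k>\mu$ in $d$ dimensions. The logarithm in (3.5) becomes $\ln\Pi_0+(d-1)\ln\Pi_\perp$. At weak coupling, each bubble is dominated by the region in which one spinon is soft. Averaging over its momentum, with $p^2=-m^2$, gives

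$$\Pi_0\simeq\frac{2\beta}{k^2}\left(1-\frac{4m^2}{dk^2}\right),\qquad \Pi_\perp\simeq2\beta\left(1+\frac{4m^2}{dk^2}\right).$$

The only contribution that survives as $\beta\to\infty$ is

$$\beta-\beta_c=\frac{2(d-2)}{Md}\int_{k>\mu}\frac{d^dk}{(2\pi)^dk^2}\ \longrightarrow\ -\frac1{2\pi M}.$$

Thus $\Lambda=e^{1/M}\Lambda_c$, and

$$m=\Lambda\left[1+1.026/M+O(M^{-2})\right]. \tag{3.8}$$

As a check, the same steps without the gauge field give $m/\Lambda=1+(\gamma+\ln8-1)/N$ for the $O(N)$ model. This agrees with the exact result [16].

**String tension.** Between two opposite unit charges, the vacuum angle $\Theta$ is shifted by $2\pi$. On a given branch the vacuum energy density is $\frac12\chi_t\Theta^2[1+O(\Theta^2/M^2)]$, where $\chi_t$ is the topological susceptibility [4,10]. Therefore $\sigma=2\pi^2\chi_t[1+O(M^{-2})]$.

Define $\xi_G^2=-d\ln\Pi/dk^2$ at $k=0$. We use two results of Campostrini and Rossi [7,8], which are also quoted in Ref. [11]:

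$$\chi_t\xi_G^2=\frac1{2\pi M}\left(1-\frac{0.3801}M\right),\qquad \frac1{\xi_G\Lambda_c}=\sqrt6\left(1+\frac{6.1325}M\right). \tag{3.9}$$

Both have relative error $O(M^{-2})$. Combining the second with (3.7) gives

$$\xi_G^{-2}=6m^2(1+8.213/M). \tag{3.10}$$

The Appendix derives (3.10) directly, which confirms that their sharp-momentum scheme coincides with ours. It follows that

$$\epsilon=\frac{6\pi}M\left[1+\frac{7.833}M+O(M^{-2})\right]. \tag{3.11}$$

**Source.** The factor $C$ is the on-shell vertex of $O$ at threshold, where the loops of the effective theory are scaleless and vanish. The vertex diagrams give

$$\int_k\left[\frac{D(w-1)}{k^2}-\frac{\Delta}{k^4w}\right].$$

The external legs contribute $-d\Sigma/dp^2$, taken from (3.4). The sum is

$$C=1+\frac1M\,{\rm FP}\!\int_0^\infty d\theta\left[\frac{1+w^2}2f-\frac{\coth\theta}{\theta}\right].$$

The integrand is even and meromorphic. The integral is therefore $\pi i$ times the sum of the residues at $\theta=2i\nu_j$ and at $\theta=i\pi(2j+1)$, $j\geq0$. The residues at $2\pi ij$ cancel. We find

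$$C=1-\frac1M\left(1-\frac{S_1}2+\frac\pi2\sum_j\nu_j^{-3}\right)=1-\frac{1.001}M. \tag{3.12}$$

### C. Solution of the Schrödinger equation

Write the energy as $E=2+\eta$, with $\eta=\epsilon^{2/3}\zeta$. The equation $(p^2+\epsilon|x|-\eta)\Psi=\delta(x)$ has the solution [6]

$$\Psi(x)=-\frac{{\rm Ai}(\epsilon^{1/3}|x|-\zeta)}{2\epsilon^{1/3}{\rm Ai}'(-\zeta)},\qquad \Psi(0)=\epsilon^{-1/3}F(\zeta),\qquad F=-\frac{{\rm Ai}(-\zeta)}{2{\rm Ai}'(-\zeta)} .$$

By (3.2), the singular part of $\Pi$ is $C^2\mathcal G/4$, where

$$\mathcal G=\langle x=0|(1-p^2/2)(H-E)^{-1}(1-p^2/2)|x=0\rangle .$$

We expand to first order in $p^4$, $g$ and the $p^2$ term of the source. We use $p^2\Psi=(\eta-\epsilon|x|)\Psi+\delta(x)$, and $\delta(0)=0$ in our regularization. This gives

$$\mathcal G=\Psi(0)+\frac14\int dx\,(\eta-\epsilon|x|)^2\Psi^2-\frac\eta2\Psi(0)-g\Psi(0)^2 .$$

The integral follows from the antiderivative

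$$5\int y^2{\rm Ai}^2\,dy=2y\,{\rm Ai}\,{\rm Ai}'+(y^3-1){\rm Ai}^2-y^2{\rm Ai}'^2 .$$

Inserting (3.3), we obtain

$$\epsilon^{1/3}\mathcal G=F+\epsilon^{2/3}\left[\left(\frac{\zeta^3}{10}+\frac2{15}\right)F^2-\frac35\zeta F+\frac{\zeta^2}{40}\right]. \tag{3.13}$$

The Airy equation implies $F'=\frac12+2\zeta F^2$, so the double poles in (3.13) are shifts of the simple ones. Up to terms regular at $\zeta=s_n$,

$$\epsilon^{1/3}\mathcal G=\left(1-\tfrac35\epsilon^{2/3}\zeta\right)F\!\left(\zeta+\epsilon^{2/3}h(\zeta)\right),\qquad h(\zeta)=\frac{\zeta^2}{20}+\frac1{15\zeta}. \tag{3.14}$$

Near a pole, $F\simeq1/[2s_n(s_n-\zeta)]$. The levels are therefore

$$m_n=m\left[2+s_n\epsilon^{2/3}-h(s_n)\epsilon^{4/3}+O(\epsilon^2)\right]. \tag{3.15}$$

Substituting (3.8) and (3.11), we reach the main result of this section:

$$\boxed{\frac{m_n}\Lambda=2+s_n\left(\frac{6\pi}M\right)^{2/3}\left(1+\frac{6.248}M\right)+\frac{2.052}M-\left(\frac{s_n^2}{20}+\frac1{15s_n}\right)\left(\frac{6\pi}M\right)^{4/3}+O(M^{-2})} \tag{3.16}$$

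In particular, with $\Lambda$ given by (2.2),

$$\frac1{\xi\Lambda}=2+\frac{7.216}{M^{2/3}}+\frac{2.052}M-\frac{5.886}{M^{4/3}}+\frac{45.1}{M^{5/3}}+O(M^{-2}). \tag{3.17}$$

The residue $R_n$ is $2m_nC^2/4$ times the coefficient of $1/(m_n-E)$ in $\mathcal G$. Equation (3.14) gives

$$R_n=\frac{C^2\epsilon^{1/3}}{2s_n}\left[1-\epsilon^{2/3}\left(\frac{s_n}5-\frac1{15s_n^2}\right)\right]=\frac{2\sigma C^2}{m_n^2-4m^2}, \tag{3.18}$$

where both forms have relative error $O(M^{-4/3})$. For the lowest pole,

$$R_1=1.306\,M^{-1/3}\left(1-0.988\,M^{-2/3}+0.61/M\right).$$

The leading term is half the residue quoted in Ref. [6]. Our normalization is the one that reproduces the $M=\infty$ cut, as we verify below Eq. (4.2).

A scheme-independent consequence of (3.10) and (3.15) is

$$\frac{\xi_G}\xi=\sqrt{\frac23}\left[1+\frac{3.608}{M^{2/3}}-\frac{4.107}M-\frac{2.943}{M^{4/3}}+\frac{4.02}{M^{5/3}}+O(M^{-2})\right]. \tag{3.19}$$

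This can be compared with Vicari's published data [11]:

| $M$ | Order $M^{-2/3}$ | Eq. (3.19) | Monte Carlo [11] |
|---|---|---|---|
| 21 | 1.20 | 1.02 | 0.95–0.96 |
| 41 | 1.06 | 0.97 | 0.926(4), 0.930(8) |

The new terms remove about 70% of the discrepancy, with no adjustable parameter. The remainder is smaller than $(6\pi/M)^2$, the nominal size of the first omitted term.

## IV. Higher poles

### A. Stable poles

For $n\sim M$ the spinons are relativistic and typically a distance of order $M$ apart. They move with the Hamiltonian $2\omega(p)+\epsilon|x|$. Collisions and the $\mathcal E^2$ terms add phases of order $1/M$ per period.

Put $m_n=2\cosh\vartheta_n$, so that the momentum at a collision is $p=\sinh\vartheta_n$. The action per period is $2(\sinh2\vartheta_n-2\vartheta_n)/\epsilon$. Bohr–Sommerfeld quantization of the even states, as in Refs. [14,15], gives

$$\sinh2\vartheta_n-2\vartheta_n=2\pi\epsilon\left(n-\tfrac34\right)+O(M^{-2}). \tag{4.1}$$

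With $\epsilon$ from (3.11), this locates each pole to within a fraction $O(1/M)$ of the level spacing.

Near the origin, the normalized wave function is $\psi(0)\cos px$. Each of its two plane waves has density $|\psi(0)|^2/4$ and relative velocity $2p/\omega$. Its flux must equal the inverse period, $\epsilon/4p$. Thus

$$|\psi(0)|^2=\frac{\epsilon\,\omega}{2p^2},\qquad R_n=\frac{2m_n|\psi(0)|^2}{4\omega^2}=\frac{2\sigma}{m_n^2-4m^2}. \tag{4.2}$$

The last form of (3.18) therefore holds throughout the spectrum, with relative error $O(1/M)$. Dividing $R_n$ by the spacing $dm_n^2/dn=2\pi\epsilon E/p$ gives $1/(4\pi pE)$. This is exactly the spectral density of $\Pi_0$.

A level can acquire a width only if it lies above a continuum with the same quantum numbers. To locate that continuum we must identify the lightest particle.

Odd states vanish at $x=0$. They begin at the first zero of ${\rm Ai}(-s)$, which is $s=2.338>s_1$. Flavor singlets can also annihilate through $\lambda$ or $A_\mu$. At $M=\infty$ their even and odd scattering matrices are $\Pi_0^*/\Pi_0$ and $\Pi_\perp^*/\Pi_\perp$. By (2.4), these tend to $-1$ and $+1$ at threshold. Both singlet waves therefore have a node at the origin, and the singlets also begin at $s=2.338$ (see also Ref. [5]).

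The lightest particle thus has mass $m_1$, and the continuum starts at $2m_1$. Every pole below $2m_1$ is real to all orders in $1/M$.

We count these poles by setting $\cosh\vartheta=m_1/m=2+s_1\epsilon^{2/3}+O(\epsilon^{4/3})$ in (4.1). The number of stable poles in the two-spinon series is the integer part of

$$n_*=\frac{2\sqrt3-\ln(2+\sqrt3)}{\pi\epsilon}+\frac{2\sqrt3\,s_1}{\pi\epsilon^{1/3}}+\frac34+O(\epsilon^{1/3}),$$

that is,

$$\boxed{n_*=0.03626\,M+0.422\,M^{1/3}+0.47+O(M^{-1/3})} \tag{4.3}$$

This count does not include possible weakly bound states of two mesons.

### B. Pair production amplitude

Above $2m_1$, the colliding spinons can create a pair of any flavor. We now calculate this $2\to4$ amplitude, which is of order $M^{-2}$.

Label the three flavor lines by $i=1,2,3$, and let $(i,j,k)$ denote a permutation of these labels. Along its charge flow, line $i$ enters with momentum $p_i$ and leaves with momentum $p_i'$. Put $q_i=p_i-p_i'$ and $J_i=p_i+p_i'$. In the Euclidean metric,

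$$\textstyle\sum_iq_i=0,\qquad J_i\cdot q_i=0,\qquad J_i^2=-(q_i^2+4).$$

The fields emitted by line $i$ act on a spinon of momentum $l$ through the vertex

$$U_i(l)=-\Delta_i+2D_i\,J_i\cdot l,$$

where $\Delta_i=\Delta(q_i)$ and $D_i=D(q_i)$.

There are two kinds of diagram. In the trees, line $i$ absorbs the fields of the other two lines. We call this amplitude $\mathcal C_i^+$. It includes both orderings and the seagull term. In the remaining diagrams, all three fields attach to a closed spinon loop, which carries a factor $M$.

The loop reduces to bubbles, as in the proof that the $O(N)$ model has no particle production [17]. Terms with an odd number of gauge vertices cancel between the two orientations, so the numerators have rank at most two. In two dimensions the loop momentum is a linear function of the differences of the three inverse propagators. Substituting this expression in the numerator and in $l^2+1$ reduces each triangle to tadpoles and to bubbles with linear numerators.

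No integral in this reduction is worse than logarithmically divergent. Shifts are thus allowed, and no additive rational term appears. The tadpoles cancel because the loop is finite. The coefficient of $\Pi_0(q_i)$ is the average of the remaining integrand over the two solutions of the on-shell conditions in channel $i$.

On these solutions the loop current is $\pm J_i$. The remaining integrand is $U_i^\pm\mathcal C_i^\pm$, where $\mathcal C_i^-$ is obtained from $\mathcal C_i^+$ by $J_i\to-J_i$, and $U_i^\pm=-\Delta_i\mp(q_i^2+4)D_i$. Equation (2.4) gives

$$M\Pi_0(q_i)\,U_i^\pm=-1\mp\left(1+\frac{MD_i}\pi\right). \tag{4.4}$$

The total amplitude is therefore

$$\mathcal A=\sum_i\left[\mathcal C_i^++\frac{M\Pi_0(q_i)}2\sum_\pm U_i^\pm\mathcal C_i^\pm\right]=-\frac M{2\pi}\sum_iD_i\left(\mathcal C_i^+-\mathcal C_i^-\right). \tag{4.5}$$

Only the part proportional to the constant $1/\pi$ in (2.4) survives. This agrees with the known anomaly of the nonlocal charge [18]. A massless fermion cancels the constant and restores integrability [19], and (4.5) then vanishes as it should.

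Reversing $J_i$ is charge conjugation. The difference in (4.5) thus contains only terms with one scalar and one vector exchange:

$$\mathcal C_i^+-\mathcal C_i^-=-2\left(\Delta_jD_kc_{ik}+\Delta_kD_jc_{ij}\right),$$

$$c_{ik}=\frac{2p_i\cdot J_k}{(p_i+q_k)^2+1}+\frac{2p_i'\cdot J_k}{(p_i'-q_k)^2+1}. \tag{4.6}$$

Let the Minkowski light-cone components of $p_i$ and $-p_i'$ be $(a_i,1/a_i)$ and $(b_i,1/b_i)$. Define

$$u_i=a_i+b_i,\qquad v_i=a_ib_i,\qquad r_i=\frac{a_i-b_i}{a_i+b_i},\qquad t_i=-q_i^2=\frac{u_i^2}{v_i}.$$

Momentum conservation gives $t_i=(u_j+u_k)(u_j/v_j+u_k/v_k)$, and (4.6) becomes

$$c_{jk}=-r_jr_k\,\frac{u_j(v_ku_k+2v_ku_j+v_ju_k)}{(v_j-v_k)^2+v_jv_kt_i}. \tag{4.7}$$

The Källén function $K=\sum_it_i^2-2\sum_{i<j}t_it_j$ equals $t_jt_k(v_j-v_k)^2/(v_jv_k)$. Symmetrizing (4.7), we find

$$c_{jk}+c_{kj}=-2r_jr_k\,\frac{t_1t_2t_3}{t_1t_2t_3+K}. \tag{4.8}$$

The amplitude is then

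$$\boxed{\mathcal A=-\frac{2M}\pi\,\frac{t_1t_2t_3}{t_1t_2t_3+K}\left(r_2r_3\,\Delta_1D_2D_3+r_3r_1\,\Delta_2D_3D_1+r_1r_2\,\Delta_3D_1D_2\right)} \tag{4.9}$$

For the decay, let the incoming spinon and antispinon have rapidities $\vartheta$ and $-\vartheta$. They leave with rapidities $\theta_1$ and $\theta_2$. The created spinon and antispinon have rapidities $\theta_3$ and $\theta_4$. Then

$$r_1=\coth\frac{\vartheta-\theta_1}2,\qquad r_2=\coth\frac{\vartheta+\theta_2}2,\qquad r_3=\tanh\frac{\theta_4-\theta_3}2,\qquad t_i=\frac4{1-r_i^2}.$$

Here $t_1,t_2<0$ and $t_3\ge4$, so the denominator in (4.9) is positive. The Coulomb poles are not reached, because $q_1=0$ or $q_2=0$ would require a single spinon to decay.

### C. Widths

Pair production takes a time of order $1$. The confining forces change the momenta of the four outgoing spinons only over times of order $M$. By completeness, these forces do not affect the total rate once it is averaged over an energy window $1/M\ll\delta E\ll1$. We calculate this smoothed width. Individual widths may fluctuate around it, in particular near two-meson thresholds.

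The two plane waves in $\psi(0)\cos px$ contribute coherently. Summing over the $M$ flavors of the new pair, the golden rule gives

$$\Gamma=M\,\frac{|\psi(0)|^2}{16\omega^2}\int d\Phi_4\,|\mathcal A(\vartheta)+\mathcal A(-\vartheta)|^2,\qquad d\Phi_4=(2\pi)^2\delta^{(2)}(P_{\rm in}-P_{\rm out})\prod_{l=1}^4\frac{d\theta_l}{4\pi}. \tag{4.10}$$

With (4.2) and $E=2\cosh\vartheta$, this becomes

$$\boxed{\Gamma(E)=\frac{3\pi}{2E(E^2-4)}\int d\Phi_4\,|\mathcal A(\vartheta)+\mathcal A(-\vartheta)|^2} \tag{4.11}$$

At fixed $E>4$ the width scales as $M^{-4}$. Producing a second pair costs another factor $1/M$. Breaking the string away from the collision point is a tunneling process, exponentially small in $M$.

The integral is elementary near $E=4$. There

$$t_1=t_2=-2,\qquad t_3=4,\qquad K=48,\qquad r_1=r_2=\sqrt3 .$$

The propagators are

$$MD_1=MD_2=2\pi f_*,\qquad f_*=\left[\sqrt3\ln(2+\sqrt3)-2\right]^{-1},\qquad M|\Delta_3|\simeq4|\theta_3-\theta_4|.$$

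The terms of (4.9) proportional to $r_3$ are odd in $\vartheta$ at leading order and cancel in (4.11). The remaining term has magnitude $24\pi f_*^2|\theta_3-\theta_4|/M^2$. The nonrelativistic phase space gives

$$\int d\Phi_4\,(\theta_3-\theta_4)^2=\frac{[2(E-4)]^{3/2}}{48\pi}.$$

Restoring the spinon mass, we obtain

$$\Gamma=3\sqrt2\,\pi^2f_*^4\,\frac m{M^4}\left(\frac{E-4m}m\right)^{3/2}\simeq6.7\times10^3\,\frac m{M^4}\left(\frac{E-4m}m\right)^{3/2}. \tag{4.12}$$

This holds for $M^{-2/3}\ll(E-4m)/m\ll1$.

## V. Conclusions

We have extended the positions of the low-lying poles of the staggered susceptibility by three orders in $M^{-1/3}$. The correlation length in the RC regime is now given in terms of $T$ and $\varrho_s$, with relative error $O(M^{-2})$, by Eqs. (2.2) and (3.17). The residues obey the relation $R_n=2\sigma C^2/(m_n^2-4m^2)$. For low poles it holds through relative order $1/M$, and at leading order it holds across the spectrum.

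At large $M$ the higher poles do not merge into an incoherent continuum. A number of them proportional to $M$ lie below the two-meson threshold and cannot decay. Above that threshold the ratio of the smoothed width to the level spacing is of order $M^{-3}$, so the resonances remain well separated. Their decay is governed by the same anomaly that spoils the integrability of the model.

The count (4.3) suggests how a single pole is left at $M=2$: the excited levels cross the threshold $2m_1$ one at a time as $M$ decreases. Our expansion cannot establish this, since its parameter is $6\pi/M$, and Eq. (3.17) should not be used at $M=2$. We have also not treated the quantum-critical and quantum-disordered regimes, where the matching must be done in $2+1$ dimensions.

## Appendix: The second-moment length

Here we derive (3.10) without reference to a cutoff scheme. To order $1/M$,

$$\Pi(p)=\Pi_0(p)+\Sigma_{\rm tad}\frac{\partial\Pi_0}{\partial m^2}-\frac12\int_k\left(\Delta P_\lambda+DP_A\right).$$

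Here $P_\lambda$ and $P_A$ are spinon loops with two source insertions at momenta $\pm p$, and two $\lambda$ or gauge insertions at momenta $\pm k$.

We use the proper-time representation [20], with $\varphi=y(1-y)$, $\ddot\varphi=2\delta(y)-2$ and $W=1+k^2\varphi$. Expanding to order $p^2$, and averaging over the source positions and the direction of $p$, gives

$$4\pi P_\lambda=\int_0^\infty\!d\tau\,\tau^2\!\int_0^1\!dy\,e^{-\tau W}Q,\qquad Q=1+\frac{p^2\tau}6\left(\tau k^2\varphi^2-1\right),$$

$$4\pi P_A=\int_0^\infty\!d\tau\,\tau\!\int_0^1\!dy\,e^{-\tau W}\left[\ddot\varphi\,Q-p^2\tau\left(\tfrac13-2\varphi\right)\right].$$

Let $I_n=\int_0^1dy\,W^{-n}$. These integrals obey $I_1=\theta/\sinh\theta$ and $n(k^2+4)I_{n+1}=(4n-2)I_n+2$. In terms of them,

$$4\pi P_\lambda=2I_3+p^2\left[\frac{4(I_3-2I_4+I_5)}{k^2}-I_4\right],$$

$$4\pi P_A=2-2I_2+p^2\left[\frac{2(I_2-I_4)}{k^2}-\frac23\right].$$

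The tadpole cancels in the product $m\xi_G$. Using (3.4), we find $\xi_G^{-2}=6m^2(1+c_1/M)$, where

$$c_1=-{\rm FP}\!\int_0^\infty d\theta\,\sinh\theta\left(\frac{2X}{I_1}+fY\right),$$

$$X=I_3-3I_4+\frac{12(I_3-2I_4+I_5)}{k^2}+\frac1{k^2w},\qquad Y=w-1-I_2+\frac{6(I_2-I_4)}{k^2}.$$

The integrand decays exponentially at large $\theta$. After subtraction of $12/\theta^2$, its slope at the origin is $-10.4$, and its values at $\theta=0,\frac12,\dots,3$ are

$$4.2,\quad-0.393,\quad-2.637,\quad-2.814,\quad-2.229,\quad-1.632,\quad-1.199 .$$

The trapezoidal rule with end corrections gives $-4.337$ for this interval. The subtracted term contributes $-4$, and the range $\theta>3$ contributes $0.124$. Hence $c_1\simeq8.21$, in agreement with the value $2(6.1325-2.0260)=8.213$ obtained from (3.7) and (3.9).
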